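\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\I{\mathcal{I}}
\newcommand\Hank{\Sigma_{n,2d}^\vee}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Sym{Sym}

\begin{document}
\title[Extreme Rays of Hankel Spectrahedra]{Extreme Rays of Hankel Spectrahedra for Forms in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hankel spectrahedron is the cone dual to the sums of squares of degree $2d$ in $n$ variables. Blekherman and Sinn determined the Zariski closure of its extreme rays for $n=3$. We extend their theorem to every $n$. From an explicit and optimal degree on, this closure is the variety of Hankel matrices of corank at least $2^{n-1}$. We show that it is irreducible and normal, and we compute its codimension and degree. A description by a single rank condition holds already when $d$ exceeds a constant multiple of $n$. For quaternary forms we find the maximal rank of an extreme ray in every degree. The proofs use Gale duality and a deformation of sums of point evaluations.
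\end{abstract}

\maketitle

\section*{Introduction}
Let $\Sigma_{n,2d}$ be the cone of sums of squares of real forms of degree $d$ in $n$ variables. Its dual cone $\Hank$ consists of the linear functionals with positive semidefinite Hankel matrix. These matrices have size $N=\binom{d+n-1}{n-1}$ and span a space of dimension $M=\binom{2d+n-1}{n-1}$. The extreme rays of $\Hank$ are the basic linear inequalities satisfied by sums of squares. Those of rank greater than one separate sums of squares from nonnegative forms.

The extreme rays were described for ternary sextics and quaternary quartics in \cite{BleNP,BHORS}. The smallest rank greater than one is understood in any number of variables \cite{BlePG,BSV}. The size of the set of extreme rays, however, depends on the largest rank. Blekherman and Sinn \cite{BS} proved that for $n=3$ and $d\geq4$ the extreme rays are Zariski dense in the variety of Hankel matrices of corank at least $4$, and that this variety is irreducible of codimension $10$. Their tools, the Buchsbaum--Eisenbud structure theorem and the Cayley--Bacharach theorem for plane curves, are specific to three variables. In more variables, extreme rays of high rank have been observed numerically \cite{KY}, but we know of no analogue of their theorem. This paper provides one.

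Write $X_{-k}$ for the variety of Hankel matrices of corank at least $k$, and $\kappa(n,d)$ for the smallest corank of an extreme ray. A parameter count in the style of Pataki \cite{Pat} gives
\[
\kappa(n,d)\ \geq\ p(n,d):=\min\Big\{k\colon kN-\binom k2\geq M-1\Big\}.
\]
Let $d_n$ be the least integer such that $p(n,d)=2^{n-1}$ for all $d\geq d_n$. For example, $d_3=4$, $d_4=21$ and $d_5=76$. Our main result is the following.

\begin{Thm*}[Theorem \ref{Thm:main}]
Let $n\geq4$, $d\geq d_n$ and $k=2^{n-1}$. The Zariski closure of the set of extreme rays of $\Hank$ is $X_{-k}$. This variety is irreducible and normal, of codimension $\binom{k+1}2$ and degree
\begin{equation}\label{eq:degree}
\prod_{\alpha=0}^{k-1}\binom{N+\alpha}{k-\alpha}\Big/\binom{2\alpha+1}{\alpha}.
\end{equation}
The bound on $d$ is optimal: for $d=d_n-1$ there is an extreme ray of corank $k-1$.
\end{Thm*}

Setting $n=3$ gives the corank, the codimension, the degree and the range of $d$ in \cite{BS}. The threshold $d_n$ grows exponentially with $n$. The determinantal description persists far below it.

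\begin{Thm*}[Theorem \ref{Thm:closure}]
There is an absolute constant $C$ with the following property. If $n\geq4$ and $d\geq\min\{2^{n+1},Cn\}$, then the Zariski closure of the set of extreme rays of $\Hank$ is $X_{-k}$ with $k=\kappa(n,d)$. It is irreducible and normal, of codimension $\binom{k+1}2$ and degree \eqref{eq:degree}.
\end{Thm*}

In this larger range we bound $\kappa(n,d)$, but we do not determine it in general. We also find extreme rays of every corank between $2^{n-1}$ and $d/4$. Each of these coranks contributes an irreducible component to the algebraic boundary of $\Sigma_{n,2d}$ (Corollary \ref{Cor:boundary}). For quaternary forms we obtain the maximal rank in all degrees. The small degrees use a computation of Gesmundo, Kayser and Telen \cite{GKT}.

\begin{Thm*}[Theorem \ref{Thm:four}]
For every $d\geq2$ we have $\kappa(4,d)=p(4,d)$.
\end{Thm*}

In Section \ref{sec:hankel} we prove that $X_{-k}$ is irreducible for small $k$. The idea is that the Gale dual of a suitable set of points lies on no quadric. In Section \ref{sec:rays} we deform sums of point evaluations into extreme rays. For this we need many points whose ideal is generated in degree $2d$ by very few forms of degree $d$. We obtain them from the ideal generated by the powers $(x_1\pm x_2\pm\dots\pm x_n)^d$. Fr\"oberg, Ottaviani and Shapiro \cite{FOS} used this ideal to write a general complex form as a sum of $2^{n-1}$ squares, and the numbers $21$ and $76$ appear in their work.

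\medskip\noindent
\textbf{Open Questions:}
\begin{enumerate}
\item \textit{Is the Zariski closure of the extreme rays equal to $X_{-p(n,d)}$ in all cases where some nonnegative form is not a sum of squares?} We expect so, but cannot prove it. It would imply that $p(n,d)$ general forms of degree $d$ generate at least a hyperplane in degree $2d$, as predicted by Fr\"oberg's conjecture; see \cite{BDL} and Remark \ref{Rem:chopped}.
\item \textit{For $d\geq d_n$, is every positive semidefinite Hankel matrix of corank at least $2^{n-1}$ a limit of extreme rays?}
\end{enumerate}

\section{Hankel Matrices of Small Corank}\label{sec:hankel}

Throughout, $n\geq4$, $d\geq2$, $m=n-1$ and $S=\C[x_1,\dots,x_n]$. We put $[r]=\{1,\dots,r\}$, $N_i=\dim S_i$ and $N'_i=N_i-N_{i-1}=\binom{i+m-1}{m-1}$. For subspaces $W,P$ of an algebra, $WP$ denotes the span of all products.

The Hankel matrix of $\ell\in S_{2d}^*$ is the bilinear form $B_\ell(f,g)=\ell(fg)$ on $S_d$. By the kernel and corank of $\ell$ we mean those of $B_\ell$. Points are vectors $v\in\C^n$, and $\ev_v$ is evaluation at $v$. A finite set $Z$ of points is \emph{independent} if its evaluations are linearly independent on $S_d$. We write $\I(Z)_i$ for the space of forms of degree $i$ vanishing on $Z$.

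\begin{Prop}[Blekherman {\cite[Lemma 2.2]{BleNP}, \cite[Proposition 4.2]{BlePG}}]\label{Prop:criterion}
A nonzero $\ell\in\Hank$ with kernel $W$ spans an extreme ray if and only if $WS_d$ is a hyperplane in $S_{2d}$.
\end{Prop}

If $\dim W=k$, then $\dim WS_d\leq kN-\binom k2$. This proves $\kappa(n,d)\geq p(n,d)$. There are $2^m$ forms of degree $d$ that generate $S_{2d}$, by \cite{FOS} or the proof of Lemma \ref{Lem:G}. Hence $p(n,d)\leq2^m$. Equality holds for large $d$ because $M/N\to2^m$, so $d_n$ is well defined.

\begin{Rem}\label{Rem:numbers}
(a) Direct computation gives
\[
\begin{array}{c|ccccc}
d&2&3,4&5,\dots,8&9,\dots,20&\geq21\\ \hline
p(4,d)&4&5&6&7&8
\end{array}
\]
(b) For $n\geq5$ we have $d_n>2^{n+1}$. Indeed, let $K=2^m\geq16$ and $d=4K$. Keeping only the first four factors in the product below, we get
\[
\frac MN=K\prod_{i=1}^m\Big(1+\frac i{2d+i}\Big)^{-1}\leq K\Big(1+\frac{10}{8K+4}\Big)^{-1}\leq K-\frac98 .
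\]
Since $N\geq d^2/2=8K^2$, this gives $M\leq(K-1)N-K^2$, so $p(n,d)<K$.
\end{Rem}

\subsection{Gale Duality}

\begin{Def}
A subspace $W$ of a commutative algebra is \emph{quadratically independent} if the multiplication map $\Sym^2W\to WW$ is injective. For a finite set of points $\Gamma$, let
\[
R(\Gamma)=\Big\{u\in\C^\Gamma\colon\sum_{v\in\Gamma}u_v\ev_v=0\text{ on }S_d\Big\}.
\]
We multiply vectors in $\C^\Gamma$ coordinatewise. Let $s(n,d)$ be the largest dimension of a quadratically independent space of the form $R(\Gamma)$.
\end{Def}

In classical terms, $R(\Gamma)$ is quadratically independent if the Gale transform of the Veronese image of $\Gamma$ lies on no quadric, cf.~\cite{EP}.

Let $Y\subset S_{2d}^*$ be the set of functionals whose kernel is not quadratically independent. It is a closed cone, being the projection of the set of pairs $(\ell,[q])$ with $0\neq q\in\ker(\Sym^2S_d\to S_{2d})$ and $B_\ell\,q=0$.

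\begin{Lem}\label{Lem:gale}
For $1\leq k\leq N$, the codimension of $Y\cap X_{-k}$ in $S_{2d}^*$ is at least $s(n,d)+k$.
\end{Lem}

\begin{proof}
Choose $\Gamma$ with $R(\Gamma)$ quadratically independent of dimension $s=s(n,d)$. After adding points that create no new relation, we may assume that the evaluations span $S_d^*$, so $|\Gamma|=N+s$. Among spanning $(N+s)$-tuples, quadratic independence of $R(\Gamma)$ is an open condition. So we may also assume that any $N$ points of $\Gamma$ are independent.

Let $T\subset\C^\Gamma$ be a general subspace of dimension $s+k$. Every nonzero $t\in T$ has more than $N-k$ nonzero coordinates. Put $\ell_t=\sum t_v\ev_v\in S_{2d}^*$. If $t$ has at most $N$ nonzero coordinates, then their number is the rank of $\ell_t$, so $\ell_t\notin X_{-k}$. Otherwise, $f\mapsto(t_vf(v))_v$ embeds the kernel of $\ell_t$ into $R(\Gamma)$. A quadratic relation in the kernel, evaluated at each $v$ and multiplied by $t_v^2$, gives the same relation in $R(\Gamma)$. So $\ell_t\notin Y$.

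If the cone $Y\cap X_{-k}$ is nonempty, it contains $0$. Hence the $\ell_t$ form a linear space of dimension $s+k$ that meets this cone only in $0$.
\end{proof}

\begin{Prop}\label{Prop:irred}
Let $1\leq k<N$ and suppose $s(n,d)\geq\binom k2+2$. Then $X_{-k}$ is irreducible, normal and Cohen--Macaulay, of codimension $\binom{k+1}2$ and degree \eqref{eq:degree}. Its ideal is generated by the minors of size $N-k+1$ of the Hankel matrix.
\end{Prop}

\begin{proof}
The variety $D_k$ of all symmetric $N\times N$ matrices of corank at least $k$ is Cohen--Macaulay of codimension $\binom{k+1}2$, and the minors generate its ideal \cite{Kutz}. Its degree is \eqref{eq:degree} by \cite[Proposition 12(b)]{HT}. Give $X_{-k}$ the scheme structure of a linear section of $D_k$. All its components have codimension at most $\binom{k+1}2$.

At a functional whose kernel $W$ has dimension exactly $j$, the tangent space to the scheme $X_{-j}$ is $(WW)^\perp$. Therefore $X_{-j}$ is smooth of codimension $\binom{j+1}2$ at all its points of corank $j$ outside $Y$. By Lemma \ref{Lem:gale}, the set $Y\cap X_{-k}$ has codimension at least $\binom{k+1}2+2$. The same bound holds for the loci of corank $j>k$ outside $Y$. So $X_{-k}$ has pure codimension $\binom{k+1}2$ and is smooth in codimension one.

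It follows that $X_{-k}$ is cut out of $D_k$ by a regular sequence of linear forms. Thus it is Cohen--Macaulay and has the same degree as $D_k$. It is normal by Serre's criterion. Being a cone, it is connected, and hence irreducible.
\end{proof}

\subsection{Star Configurations}
Let $l_1,\dots,l_{d+m}$ be linear forms in general position, meaning that any $n$ of them are linearly independent. For an $m$-subset $J\subset[d+m]$, let $v_J\neq0$ be a common zero of the $l_i$ with $i\in J$, and put $L_J=\prod_{i\notin J}l_i\in S_d$. The $N$ points $v_J$ form a \emph{star configuration}. They are independent, because $L_J(v_{J'})\neq0$ exactly when $J=J'$.

\begin{Lem}\label{Lem:star}
Let $1\leq a\leq(m-1)/2$ and let $I_1,\dots,I_s$ be $a$-subsets of $[r]$, not necessarily distinct. Suppose that no set equals $I_\alpha\cup I_\beta$ for more than $\rho$ pairs $\alpha<\beta$. If $r+\rho\leq d+2$, then $s(n,d)\geq s$.
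\end{Lem}

\begin{proof}
Choose $l_1,\dots,l_r$ in general position. Let $y_\alpha$ be a general point of the flat $\{l_i=0\colon i\in I_\alpha\}$. These flats have projective dimension at least $2$, so any three $y_\alpha$ are linearly independent. Consequently, the rational functions
\[
\varphi_{\alpha\beta}(l)=\frac1{l(y_\alpha)l(y_\beta)},\qquad\alpha<\beta,
\]
on $S_1$ are linearly independent. To see this, multiply a relation by $\prod_\gamma l(y_\gamma)$ and substitute a form that vanishes at $y_\alpha$, $y_\beta$ and no other $y_\gamma$. Now choose $l_{r+1},\dots,l_{d+m}$ general. Then all square submatrices of $(\varphi_{\alpha\beta}(l_i))_{\alpha<\beta,\ i>r}$ are invertible.

Let $\Gamma$ consist of the $y_\alpha$ and the $v_J$, scaled so that $L_J(v_J)=1$. A basis $u_1,\dots,u_s$ of $R(\Gamma)$ is given by the relations $\sum_JL_J(y_\alpha)\ev_{v_J}-\ev_{y_\alpha}=0$. Suppose $\sum_{\alpha\leq\beta}c_{\alpha\beta}u_\alpha u_\beta=0$ with some $c_{\alpha\beta}\neq0$. The coordinate at $y_\alpha$ gives $c_{\alpha\alpha}=0$. Let $U$ be minimal among the sets $I_\alpha\cup I_\beta$ with $c_{\alpha\beta}\neq0$. Choose an $(m-1)$-set $J_0\subset[d+m]$ with $J_0\cap[r]=U$ and put $G=\prod_{j\notin J_0}l_j$.

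There are at least $d+2-r\geq\rho$ indices $i>r$ outside $J_0$. For each of them, consider the coordinate at $v_J$ with $J=J_0\cup\{i\}$. We have $L_J=G/l_i$, and $L_J(y_\alpha)\neq0$ exactly when $I_\alpha\subset U$. By minimality of $U$,
\[
\sum_{\alpha<\beta,\ I_\alpha\cup I_\beta=U}c_{\alpha\beta}\,G(y_\alpha)G(y_\beta)\,\varphi_{\alpha\beta}(l_i)=0 .
\]
This sum has at most $\rho$ terms, so all $c_{\alpha\beta}$ in it vanish. This contradicts the choice of $U$.
\end{proof}

From now on $C=2^{33}$. We have not tried to optimize this constant.

\begin{Cor}\label{Cor:s}
We have $s(n,d)\geq2d-4$. If $n\geq6$, then $s(n,d)\geq\binom{d-1}2$. If $d\geq Cn$, then $s(n,d)\geq16^m$.
\end{Cor}

\begin{proof}
For the first bound, take every singleton in $[d-2]$ twice, with $\rho=4$. For the second, take all $2$-subsets of $[d-1]$, with $\rho=3$.

For the third, let $a=\lfloor(m-1)/2\rfloor\geq m/4$ and $s=16^m$. Split $[aC]$ into $a$ blocks of size $C$ and consider the $C^a$ sets that meet each block once. The union of two such sets contains at most $2^a$ of them, and $s^22^a\leq C^a$. So we can choose $I_1,\dots,I_s$ successively such that none lies in $I_\alpha\cup I_\beta$ for earlier indices $\alpha\leq\beta$. The union of two of these sets together with one of them determines the other. Hence two different pairs with the same union would involve four different sets, and the last of these would violate our rule. So Lemma \ref{Lem:star} applies with $\rho=1$.
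\end{proof}

\section{Extreme Rays of Maximal Rank and Ideals of Points}\label{sec:rays}

In this section we reduce the existence of an extreme ray of corank $k$ to two conditions on finite sets of points. They can be checked on different sets, and we check each by an explicit construction.

\begin{Def}
Let $W\subset P\subset S_d$ be subspaces and $k=\dim W$. The pair $W\subset P$ is \emph{free} if $\dim WP$ attains its upper bound $k\dim P-\binom k2$. For $1\leq z\leq N-k$, we consider two conditions.
\begin{itemize}
\item[$(G_{k,z})$] There are an independent set $Z$ of $z$ points and a $k$-dimensional subspace $W\subset\I(Z)_d$ such that $WS_d=\I(Z)_{2d}$.
\item[$(F_{k,z})$] There are an independent set $\hat Z$ of $N-k$ real points and a subset $Z'\subset\hat Z$ of $z-1$ points such that $\I(\hat Z)_d\subset\I(Z')_d$ is free.
\end{itemize}
\end{Def}

Freeness means that $W$ is quadratically independent and that multiplication $W\otimes P/W\to S_{2d}/WW$ is injective. It is preserved when $P$ is replaced by a subspace containing $W$.

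\begin{Prop}\label{Prop:deform}
Suppose that $k\geq p(n,d)$ and that $(G_{k,z})$ and $(F_{k,z})$ hold for some $z$. Then $\Hank$ has an extreme ray of corank $k$ whose kernel is quadratically independent.
\end{Prop}

The partition argument in Step 2 below is related to Lov\'asz's description of the Dilworth truncation \cite{Lov}.

\begin{proof}
\emph{Step 1: The parameter space.} Consider pairs $(Z,W)$, where $Z=(v_1,\dots,v_z)$ is an independent tuple and $W$ is a $k$-dimensional subspace of $P=\I(Z)_d$. They form a smooth irreducible variety defined over $\R$, on which the symmetric group $\mathfrak S_z$ acts. Let $\mathcal P$ be the open subset where $WS_d=\I(Z)_{2d}$ and where $W\subset\I(Z\setminus\{v_i\})_d$ is free for every $i$. It is nonempty by the hypotheses, symmetry and irreducibility. Let $\mathcal T$ be the vector bundle over $\mathcal P$ of triples $(Z,W,\lambda)$ with $\lambda\in(WP)^\perp\subset S_{2d}^*$.

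Given $(Z,W)\in\mathcal P$, choose $L_i\in S_d$ with $L_i(v_j)=\delta_{ij}$. Define
\[
\Psi\colon(WP)^\perp\to(W^*)^z,\qquad\Psi(\lambda)_i(w)=\lambda(wL_i).
\]
This does not depend on the choice of the $L_i$. The kernel of $\Psi$ is $(WS_d)^\perp$, which is spanned by the $\ev_{v_i}$. So the image $U$ of $\Psi$ satisfies
\begin{equation}\label{eq:dimU}
\dim U=M-k(N-z)+\binom k2-z .
\end{equation}
By freeness, $w\mapsto wL_i$ embeds $W$ into $S_{2d}/WP$. Hence $U$ projects onto each factor $W^*$. The algebra $\C^z$ acts on $(W^*)^z$ coordinatewise.

\emph{Step 2: For a general triple in $\mathcal T$ and $\psi=\Psi(\lambda)$, the space
\[
K_\psi=\{u\in\C^z\colon u\psi\in U\}
\]
consists of the constant vectors.} It certainly contains them. Put $V=U+\C^z\psi$, so that $\dim K_\psi=\dim U+z-\dim V$. The set $\mathcal A=\{u\in\C^z\colon uV\subset V\}$ is a unital subalgebra of $\C^z$. It therefore consists of the vectors that are constant on the blocks of some partition of $[z]$. There are finitely many partitions, and each occurs on a constructible subset of $\mathcal T$. So the partition and $\dim V$ are constant on a dense open set $\mathcal T^\circ\subset\mathcal T$. As $\mathfrak S_z$ acts on the irreducible variety $\mathcal T$, this partition is invariant under all permutations. Thus $\mathcal A=\C^z$, or $\mathcal A$ consists of the constant vectors.

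Fix a triple in $\mathcal T^\circ$. If $\mathcal A=\C^z$, then $V$ is the product of its projections, so $\dim V=kz$. By \eqref{eq:dimU} and $p(n,d)\leq k\leq N$,
\[
\dim K_\psi=M-kN+\binom k2\leq1 .
\]
In the other case it suffices to show $K_\psi\subset\mathcal A$. Let $u\in K_\psi$ and $\psi'\in U$. The dimension of $K_{\psi+t\psi'}$ is constant for small $t$, so $u$ extends to an analytic curve $u(t)$ with $u(t)(\psi+t\psi')\in U$. Differentiating at $t=0$ gives $u\psi'\in V$. Hence $uU\subset V$, and so $u\in\mathcal A$.

\emph{Step 3: A positive deformation.} The spaces $(WP)^\perp$ form a vector bundle over the larger open set where $W\subset P$ is free. Take $Z'\subset\hat Z$ as in $(F_{k,z})$ and a set $Z$ of $z$ points between them. Put $W=\I(\hat Z)_d$ and $\lambda=\sum_{v\in\hat Z\setminus Z}\ev_v$. This is a real point of the larger bundle at which $B_\lambda$ is positive definite on $P/W$. Nearby real points have the same property, and they are Zariski dense. So we can fix a real triple $(Z,W,\lambda)\in\mathcal T^\circ$ with $B_\lambda$ positive definite on $P/W$.

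We now work over $\R$. Write $P=W\oplus Q$, let $E$ be the span of the $L_i$, and put $\ell_0=\sum_i\ev_{v_i}$. The graph of a linear map $\phi\colon W\to Q\oplus E$ lies in the kernel of $\ell$ if and only if
\[
\ell\big((w+\phi w)(w'+\phi w')\big)=0,\quad
\ell\big((w+\phi w)q\big)=0,\quad
\ell\big((w+\phi w)L_i\big)=0
\]
for all $w,w'\in W$, $q\in Q$ and $i\in[z]$. The left-hand sides define a map with values in $\Sym^2W^*\oplus(W\otimes Q)^*\oplus(W^*)^z$. Its derivative at $(\phi,\ell)=(0,\ell_0)$ in the direction $(\dot\phi,\dot\ell)$ is
\[
\dot\ell(ww'),\qquad\dot\ell(wq),\qquad\dot\ell(wL_i)+(\dot\phi w)(v_i).
\]
This derivative is surjective, because $W\subset P$ is free. Its kernel contains the vector with $\dot\ell=\lambda$ and $\dot\phi w=-\sum_i\psi_i(w)L_i$. By the implicit function theorem, there is an analytic curve of solutions $(\phi_t,\ell_t)$ with this tangent vector. Let $W_t$ be the graph of $\phi_t$. On its complement $Q\oplus E$, the Hankel matrix of $\ell_t$ is
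\[
\begin{pmatrix}tB_\lambda|_Q+O(t^2)&O(t)\\O(t)&\mathrm{Id}+O(t)\end{pmatrix}.
\]
This is positive definite for small $t>0$. So $\ell_t\in\Hank$ has kernel exactly $W_t$, which is quadratically independent because $W$ is.

\emph{Step 4: Extremality.} Suppose that $\dim(W_tS_d)^\perp\geq2$ along a sequence $t\to0^+$. Choose unit vectors $\mu_t\in(W_tS_d)^\perp$ with $\mu_t(L_1^2)=0$. A subsequence converges to some $\mu\in(WS_d)^\perp$. Then $\mu=\sum u_i\ev_{v_i}$ with $u\neq0$ and $u_1=0$, so $u$ is not constant. For $w\in W$ and $g\in S_d$,
\[
\frac{\mu_t(wg)}t=-\mu_t\Big(\frac{\phi_tw}t\,g\Big)\longrightarrow\sum_iu_i\psi_i(w)g(v_i).
\]
Thus the restrictions of $\mu_t/t$ to $WS_d$ converge. Extend the limit to a functional $\lambda'$ on $S_{2d}$. The formula shows that $\lambda'\in(WP)^\perp$ and $\Psi(\lambda')=u\psi$. This contradicts Step 2. By Proposition \ref{Prop:criterion}, $\ell_t$ spans an extreme ray for small $t>0$.
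\end{proof}

\subsection{Generating the Ideal of a Set of Points}
We verify $(G_{k,z})$ by lifting an Artinian ideal to a finite subset of $\C^n$ and cutting this set with an affine hyperplane.

\begin{Lem}\label{Lem:lift}
Let $F_1,\dots,F_k\in S$ be polynomials of degree $d$ that vanish on a finite set $\Xi\subset\C^n$. Suppose that their leading forms generate an ideal $\mathfrak b$ with $S_{2d}\subset\mathfrak b$ and $\dim_\C S/\mathfrak b=|\Xi|$. Let $H=\{x_1+\dots+x_n=c\}$ with $c\neq0$, and let $W\subset S_d$ be spanned by the forms that agree with the $F_j$ on $H$. Then $WS_d=\I(\Xi\cap H)_{2d}$.
\end{Lem}

\begin{proof}
Let $V$ be a graded complement of $\mathfrak b$. Its elements have degree less than $2d$. By induction on $i$, every polynomial of degree at most $i$ can be written as $\sum F_jG_j+r$ with $\deg G_j\leq i-d$ and $r\in V$. In particular, restriction $V\to\C^\Xi$ is surjective, and therefore bijective.

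Let $G\in\I(\Xi\cap H)_{2d}$ and $h=x_1+\dots+x_n-c$. There is $G'\in V$ such that $G-hG'$ vanishes on $\Xi$. This polynomial has degree at most $2d$, and its remainder $r$ is zero. So $G-hG'=\sum F_jG_j$ with $\deg G_j\leq d$. Restricting to $H$ and homogenizing gives $G\in WS_d$. The other inclusion is clear.
\end{proof}

In part (a) below, the Hilbert series of $\mathfrak b$ is known from \cite{FOS,BO}; we recall the short computation. Comparing power ideals with lattice points is an idea from zonotopal algebra \cite{HR}. See also \cite{RR} for the lattice points of the cross-polytope. Part (b) uses the classical lifting of monomial ideals \cite{Har}.

\begin{Lem}\label{Lem:G}
(a) If $2^m-1\leq k\leq N'_d$, then $(G_{k,N_{d-1}})$ holds.\\
(b) If $4^m\leq k<N$, then $(G_{k,N-k})$ holds.
\end{Lem}

\begin{proof}
(a) Let $\Xi$ be the set of $x\in\Z^n$ for which $d-1-\sum|x_i|$ is even and nonnegative. For each of the $2^m$ forms $l=x_1\pm x_2\pm\dots\pm x_n$, the polynomial
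\[
F_l=\prod_{i=0}^{d-1}\big(l-(d-1)+2i\big)
\]
vanishes on $\Xi$. Let $\mathfrak b$ be generated by the leading forms $l^d$. The number $|\Xi|$ is the coefficient of $t^{d-1}$ in
\begin{equation}\label{eq:series}
\frac1{1-t^2}\Big(\frac{1+t}{1-t}\Big)^n=\frac1{1-t}\cdot\frac1{(1-t)^m}\cdot\frac{(1+t)^m}{1-t}.
\end{equation}

By apolarity \cite{EI}, $\dim(S/\mathfrak b)_i$ is the dimension of the space of forms of degree $i$ that vanish to order at least $i-d+1$ at the points $(1:\pm1:\dots:\pm1)$. The ideal of these points is the complete intersection $\mathfrak a=(x_2^2-x_1^2,\dots,x_n^2-x_1^2)$. So its symbolic and ordinary powers agree, and $\mathfrak a^j/\mathfrak a^{j+1}$ is a free $S/\mathfrak a$-module on $\binom{j+m-1}{m-1}$ generators of degree $2j$. Hence
\[
\dim(S/\mathfrak b)_i=\sum_{\substack{j,e\geq0,\ 2j+e=i\\ j+e\leq d-1}}\binom{j+m-1}{m-1}\dim(S/\mathfrak a)_e .
\]
This vanishes for $i>2d-2$. The Hilbert series of $S/\mathfrak a$ is $(1+t)^m/(1-t)$, so the sum over all $i$ is again the coefficient of $t^{d-1}$ in \eqref{eq:series}.

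Apply Lemma \ref{Lem:lift} with $c=d-1$. The set $Z=\Xi\cap H$ is $\{x\in\N^n\colon\sum x_i=d-1\}$. Its $N_{d-1}$ evaluations are linearly independent already on $S_{d-1}$. The polynomial $F_l$ with $l=x_1+\dots+x_n$ vanishes identically on $H$, so $\dim W\leq2^m-1$. Now enlarge $W$ inside $\I(Z)_d$ to dimension $k$.

(b) Let $q=\lfloor d/n\rfloor+1$ and $e=\lceil d/q\rceil\leq n$. For each $\beta\in\N^n$ with $|\beta|=e$, choose a divisor of $x^{q\beta}$ of degree $d$. This gives at most $\binom{2n-1}n\leq4^m$ monomials. They generate $S_{2d}$, because $|\gamma|=2d$ implies $q\sum\lfloor\gamma_i/q\rfloor\geq2d-n(q-1)\geq d$. Enlarge them to a set $\{x^\alpha\colon\alpha\in A\}$ of $k$ monomials of degree $d$, and let $\mathfrak b$ be the ideal they generate. Put
\begin{equation}\label{eq:Falpha}
F_\alpha=\prod_i\prod_{j=0}^{\alpha_i-1}(x_i-j).
\end{equation}
For $\gamma\in\N^n$ we have $F_\alpha(\gamma)\neq0$ exactly when $x^\alpha$ divides $x^\gamma$. So Lemma \ref{Lem:lift} applies to $\Xi=\{\gamma\in\N^n\colon x^\gamma\notin\mathfrak b\}$ with $c=d$. The same property shows that $\dim W=k$ and that $\Xi\cap H$ is an independent set of $N-k$ points.
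\end{proof}

\subsection{Free Pairs}
Recall that $A\subset\Z^m$ is a \emph{Sidon set} if each sum $\alpha+\beta$ with $\alpha,\beta\in A$ determines $\{\alpha,\beta\}$.

\begin{Lem}\label{Lem:F}
(a) Let $k\geq2$ and $b=2k-2<d$. If
\begin{equation}\label{eq:count}
2(N'_{d-1}-N'_{b-1})\geq N'_d-k+1,
\end{equation}
then $(F_{k,N_{d-1}})$ holds.\\
(b) If $\{\alpha\in\N^m\colon|\alpha|=d\}$ contains a Sidon set with $k+1$ elements, then $(F_{k,N-k})$ holds. Such a set exists if $N'_d>2k^3$.
\end{Lem}

\begin{proof}
(a) Take real linear forms $l_1,\dots,l_{d+m},h_1,\dots,h_{b+m}$ in general position. From the star configuration of the $h_j$, remove the $k$ points indexed by $\{2i-1,2i\}\cup\{2k+1,\dots,b+m\}$ for $i\in[k]$. Call the rest $Z_0$. Then $W_0=\I(Z_0)_b$ has the basis
\[
w_i=\frac{h_1\cdots h_{2k}}{h_{2i-1}h_{2i}},\qquad i\in[k].
\]
It is quadratically independent. Indeed, restricting a relation $\sum_{i\leq j}c_{ij}w_iw_j=0$ to $\{h_{2i}=0\}$ gives $c_{ii}=0$. Dividing the remaining relation by $h_1\cdots h_{2k}$ and restricting to $\{h_{2i}=h_{2j}=0\}$ gives $c_{ij}=0$.

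Let $v_J$ and $L_J$ refer to the star configuration of the $l_i$. Put $g=l_1\cdots l_{d-b}$ and let $Z_1$ consist of the $N-N_b$ points $v_J$ on $\{g=0\}$. Then $\I(Z_1)_d=gS_b$. The set $\hat Z=Z_0\cup Z_1$ has $N-k$ points and $\I(\hat Z)_d=gW_0$, so it is independent.

Let $u=d+m-1$ and $u'=d+m$. There are $N'_{d-1}-N'_{b-1}$ sets $I\subset[d+m-2]$ of size $m-1$ that meet $[d-b]$. Let $\mathcal J$ consist of all the corresponding sets $I\cup\{u\}$ and $I\cup\{u'\}$, and put $Z''=\hat Z\setminus\{v_J\colon J\in\mathcal J\}$. By \eqref{eq:count}, $|Z''|\leq N_{d-1}-1$. So it suffices to show that $gW_0\subset\I(Z'')_d$ is free.

Since $Z_0$ imposes independent conditions on $S_b$, a complement of $gW_0$ in $\I(Z'')_d$ has a basis of the form $L_J+gr_J$, with $J\in\mathcal J$ and $r_J\in S_b$. Suppose that
\[
\sum_{J\in\mathcal J}gf_J\,(L_J+gr_J)\in g^2W_0W_0,\qquad f_J\in W_0 .
\]
Then $g$ divides $\sum f_JL_J$. Fix one of the sets $I$. The projective line $\Lambda=\{l_i=0\colon i\in I\}$ lies in $\{g=0\}$, and $L_J$ vanishes on it unless $I\subset J$. After cancelling a common factor, we get
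\[
f_{I\cup\{u\}}\,l_{u'}+f_{I\cup\{u'\}}\,l_u=0\quad\text{on }\Lambda .
\]
Write the left-hand side as $\sum_ia_iw_i$, with $a_i$ in the span of $l_u$ and $l_{u'}$. The forms $h_j$ have distinct zeros on $\Lambda$. At the zeros of $h_{2i-1}$ and $h_{2i}$, the only nonvanishing basis element is $w_i$. So the linear form $a_i$ has two zeros on $\Lambda$ and vanishes on it. As $l_u$ and $l_{u'}$ are linearly independent on $\Lambda$, we get $f_{I\cup\{u\}}=f_{I\cup\{u'\}}=0$. Thus all $f_J$ are zero, as required.

(b) Let $A$ be the Sidon set. In the chart $x_n=1$, the $N$ points $\gamma\in\N^m$ with $|\gamma|\leq d$ are independent. Let $Z'$ consist of those not in $A$, and obtain $\hat Z$ by putting one point back. Then $\I(Z')_d$ is spanned by the polynomials $F_\alpha$, $\alpha\in A$, defined as in \eqref{eq:Falpha}. Their pairwise products have distinct monomials as leading forms. So $\I(Z')_d$ is quadratically independent, which implies freeness.

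For the last claim, choose $A$ greedily. A new element only has to avoid the at most $2k^3$ vectors $\alpha+\beta-\gamma$ and $(\alpha+\beta)/2$ formed from earlier elements.
\end{proof}

\subsection{The Zariski Closure of the Extreme Rays}

\begin{Thm}\label{Thm:exist}
In each of the following cases, $\Hank$ has an extreme ray of corank $k$ with quadratically independent kernel:
\begin{enumerate}
\item[(a)] $\max\{p(n,d),2^{n-1}-1\}\leq k\leq d/4$;
\item[(b)] $n=4$, $d\geq18$ and $k=p(4,d)$;
\item[(c)] $d\geq Cn$ and $k=4^{n-1}$.
\end{enumerate}
\end{Thm}

\begin{proof}
In cases (a) and (b) we apply Proposition \ref{Prop:deform} with $z=N_{d-1}$. By Lemmas \ref{Lem:G}(a) and \ref{Lem:F}(a), only \eqref{eq:count} needs checking. In case (a) it follows from
\[
\frac{N'_{b-1}}{N'_{d-1}}=\prod_{i=0}^{m-2}\frac{b+i}{d+i}\leq\frac14
\qquad\text{and}\qquad
\frac{N'_d}{N'_{d-1}}=\frac{d+m-1}d\leq\frac32 .
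\]
In case (b) it reads $(d+1)(d-2)/2\geq b(b+1)-k+1$. This holds for $k=7$, $d\geq18$ and for $k=8$, $d\geq21$, which suffices by Remark \ref{Rem:numbers}(a).

In case (c) we take $z=N-k$ and use parts (b) of both lemmas. They apply because $N'_d\geq C^{m-1}>2\cdot64^m$.
\end{proof}

\begin{Lem}\label{Lem:dense}
Suppose that $\Hank$ has an extreme ray of corank $k_0$ with quadratically independent kernel, and that $s(n,d)\geq\binom{k_0}2+2$. Then Proposition \ref{Prop:irred} applies to $k=\kappa(n,d)$, and the Zariski closure of the set of extreme rays is $X_{-k}$.
\end{Lem}

\begin{proof}
Since $k\leq k_0$, Proposition \ref{Prop:irred} applies. So $X_{-k}$ is irreducible, and by definition of $k$ it contains all extreme rays. Let $O\subset X_{-k}$ be the set of functionals whose kernel $W$ has dimension $k$ and satisfies $\dim WS_d=M-1$. It is Zariski open, because $M-1$ is the largest possible value. It is nonempty by Proposition \ref{Prop:criterion}.

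Add $k_0-k$ general real point evaluations to the given extreme ray. The result is positive semidefinite of corank $k$ and has a quadratically independent kernel. It is therefore a smooth real point of $X_{-k}$. The real points of $X_{-k}$ near it are Zariski dense. They have rank $N-k$, so they are positive semidefinite. Those in $O$ are still Zariski dense, and they span extreme rays.
\end{proof}

\begin{Thm}\label{Thm:closure}
Suppose that
\[
\text{(i) } n=4,\ d\geq18,\qquad\text{or (ii) } n\geq5,\ d\geq2^{n+1},\qquad\text{or (iii) } d\geq Cn .
\]
Then the Zariski closure of the set of extreme rays of $\Hank$ is $X_{-k}$ with $k=\kappa(n,d)$. It is irreducible and normal, of codimension $\binom{k+1}2$ and degree \eqref{eq:degree}. Moreover, $p(n,d)\leq k\leq k_0$, where $k_0=\max\{p(n,d),2^{n-1}-1\}$ in cases (i) and (ii), and $k_0=4^{n-1}$ in case (iii).
\end{Thm}

\begin{proof}
Theorem \ref{Thm:exist} gives an extreme ray of corank $k_0$ with quadratically independent kernel; note that $k_0\leq2^m\leq d/4$ in case (ii). By Lemma \ref{Lem:dense}, it remains to check $s(n,d)\geq\binom{k_0}2+2$. We use Corollary \ref{Cor:s}. In case (i), $2d-4\geq32>\binom82+2$. In case (ii) with $n=5$, $2d-4\geq124>\binom{16}2+2$. In case (ii) with $n\geq6$ the bound $\binom{d-1}2$ suffices, and in case (iii) the bound $16^m$ does.
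\end{proof}

\begin{Thm}\label{Thm:main}
Let $n\geq4$, $d\geq d_n$ and $k=2^{n-1}$. The Zariski closure of the set of extreme rays of $\Hank$ is $X_{-k}$. It is irreducible and normal, of codimension $\binom{k+1}2$ and degree \eqref{eq:degree}. For $d=d_n-1$ there is an extreme ray of corank $k-1$.
\end{Thm}

\begin{proof}
By Remark \ref{Rem:numbers}, every $d\geq d_n-1$ falls under case (i) or (ii) of Theorem \ref{Thm:closure}. For $d\geq d_n$ we have $k_0=p(n,d)=2^{n-1}$, so $\kappa(n,d)=2^{n-1}$. For $d=d_n-1$ we have $k_0=2^{n-1}-1$, and Theorem \ref{Thm:exist} gives an extreme ray of this corank.
\end{proof}

As in \cite{BS}, projective duality turns these families of extreme rays into components of the algebraic boundary $\partial_a\Sigma_{n,2d}$, the Zariski closure of the Euclidean boundary.

\begin{Cor}\label{Cor:boundary}
For every $k$ as in Theorem \ref{Thm:exist}, there is an irreducible component $X$ of $X_{-k}$, of codimension $\binom{k+1}2$, whose dual variety $X^*$ is an irreducible component of $\partial_a\Sigma_{n,2d}$. Different values of $k$ give different components.
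\end{Cor}

\begin{proof}
The extreme ray from Theorem \ref{Thm:exist} is a smooth point of $X_{-k}$. Let $X$ be the component through it. The nearby real points $\ell$ of $X$ form a manifold of dimension $M-\binom{k+1}2$. They span extreme rays and have quadratically independent kernels $W$.

Let $f$ be the sum of the squares of a real basis of $W$. These forms fill an open subset of the real conormal space $WW$ of $X$ at $\ell$, which has dimension $\binom{k+1}2$. They lie in the boundary of $\Sigma_{n,2d}$. An element of $\Hank$ that vanishes on $f$ vanishes on $WS_d$, so it is a multiple of $\ell$. Thus $f$ determines $\ell$ up to scaling. As $\ell$ varies, the forms $f$ therefore sweep out a semialgebraic set of dimension $M-1$. It is contained in the irreducible proper subvariety $X^*$, so it is Zariski dense there. The last claim follows from biduality.
\end{proof}

\section{The case $n=4$ or Quaternary Forms}\label{sec:four}

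For $z=N-k$, condition $(G_{k,z})$ concerns the ideal generated by $\I(Z)_d$ for a general set $Z$ of $N-k$ points. Gesmundo, Kayser and Telen \cite[Conjecture 1]{GKT} predict the Hilbert function of this ideal. For $n\leq k<N'_d$, their conjecture implies that
\begin{equation}\label{eq:GKT}
\I(Z)_d\,S_d=\I(Z)_{2d}\qquad\text{whenever}\qquad kN-\binom k2\geq M-|Z| .
\end{equation}
With the help of computer algebra, they prove the conjecture for at most $2296$ points in $\mathbb P^3$ \cite[Theorem 1.2]{GKT}. This covers the degrees left open by Theorem \ref{Thm:exist}(b).

\begin{Thm}\label{Thm:four}
For every $d\geq2$, the maximal rank of an extreme ray of $\Sigma_{4,2d}^\vee$ is $\binom{d+3}3-k$, where $k=p(4,d)$ is given in Remark \ref{Rem:numbers}(a). For $d\geq14$, the Zariski closure of the set of extreme rays is the irreducible variety $X_{-k}$.
\end{Thm}

\begin{proof}
For $d=2$, the extreme rays have rank $1$ or $6$ by \cite{BleNP}. For $d\geq18$ we apply Theorem \ref{Thm:closure}. Let $3\leq d\leq17$. Then $N\leq1140$, so \eqref{eq:GKT} holds and gives $(G_{k,N-k})$.

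For $(F_{k,N-k})$ we use Lemma \ref{Lem:F}(b). We need a Sidon set of $k+1$ points $(a,b)\in\N^2$ with $a+b\leq d$. For $d=3,4$, take
\[
(0,0),\ (1,0),\ (3,0),\ (2,1),\ (0,3),\ (0,2).
\]
For $5\leq d\leq8$ take the first seven of the following points, and for $d\geq9$ take all eight:
\[
(0,0),\ (1,0),\ (5,0),\ (4,1),\ (0,5),\ (0,4),\ (2,2),\ (7,0).
\]
In each list the nonzero differences are distinct. So Proposition \ref{Prop:deform} gives an extreme ray of corank $k$ with quadratically independent kernel. For $14\leq d\leq17$ we have $k=7$ and $s(4,d)\geq24>\binom72+2$, so Lemma \ref{Lem:dense} applies.
\end{proof}

\begin{Rem}\label{Rem:chopped}
In cases (ii) and (iii) of Theorem \ref{Thm:closure} we have $N'_d>2\,p(n,d)^3$. So the same argument shows that \eqref{eq:GKT} for $k=p(n,d)$ would give $\kappa(n,d)=p(n,d)$ throughout these ranges. Unconditionally, Theorem \ref{Thm:closure} gives this equality in case (ii) whenever $p(n,d)\geq2^{n-1}-1$.
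\end{Rem}

\end{document}
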